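\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\rr{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Short proofs of the blocking theorems for the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sober\'on recently studied how many points are needed to pierce the relative
interiors of all codimension-one simplices spanned by $n$ points on the moment
curve. He proved a lower bound of $\frac{1}{r!}n^r\log n-O_r(n^r)$ in dimension
$2r$, and found the exact value for equally spaced points in odd dimension.

We give short proofs of both theorems in their exact forms. In even dimension,
the geometry reduces to the sign of one polynomial. In odd dimension, we write
down an optimal blocking set by an explicit formula, and a single walk both
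counts its points and proves that it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\rr^d$ be a set of $n$ points, any $d+1$ of which are affinely
independent. A set $Q\subset\rr^d\setminus P$ is a \emph{blocking set} for $P$
if it meets the relative interior of each simplex spanned by $d$ points of $P$.
Its elements are \emph{blockers}. Write $b_d(P)$ for the least size of a
blocking set, and $b_d(n)$ for the minimum of $b_d(P)$ over all such $P$.

The Blocking Conjecture asserts that $b_2(n)/n\to\infty$; see the survey by
P\'or and Wood \cite{PorWood}. Matou\v{s}ek showed that $n$ points in convex
position in the plane need $\Omega(n\log n)$ blockers \cite{Matousek}, and
Dumitrescu, Pach, and T\'oth proved $b_2(n)\ge(25/8-o(1))n$ \cite{DPT}.

In any dimension, distinct faces of a triangulation have disjoint relative
interiors. Hence
\begin{equation}\label{eq:tau}
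 b_d(P)\ge\tau_d(P),
\end{equation}
where $\tau_d(P)$ is the largest number of $(d-1)$-faces in a triangulation of
$\conv(P)$ with vertex set $P$. Sober\'on \cite{Soberon} showed that on the
moment curve $\gamma_d(t)=(t,t^2,\dots,t^d)$, the quality of this bound depends
on the parity of $d$. The purpose of this note is to simplify the proofs of his
two theorems on that curve, which are Theorems 2 and 3 of \cite{Soberon}.

\begin{theorem}[Sober\'on]\label{thm:even}
For $r\ge1$ and $n\ge2r$, every set $P$ of $n$ points on $\gamma_{2r}$ satisfies
\[
 b_{2r}(P)\ge\sum_{\ell=1}^{n-2r+1}\frac1\ell\binom{n-\ell-r+1}{r}
 \ge\frac{1}{r!}n^r\log n-O_r(n^r).
\]
\end{theorem}

We use the simplices and weights chosen in \cite{Soberon}, which extend those of
Matou\v{s}ek. The original proof passes through a lemma on sign changes of affine
dependences, an analysis of alternating subsequences, and a lemma on crossing
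intervals. We instead evaluate the equation of one simplex at the vertices of
another. This is the sign test familiar from the proof of Gale's evenness
condition \cite{Gale}.

\begin{theorem}[Sober\'on]\label{thm:odd}
For $r\ge2$ and $n\ge2r$, the set $P=\{\gamma_{2r-1}(t):t=1,\dots,n\}$ satisfies
\[
 b_{2r-1}(P)=\tau_{2r-1}(P)=(n-2r+2)\binom{n-r}{r-1}.
\]
\end{theorem}

Here we keep the standard triangulation used in \cite{Soberon}, as well as the
grouping of the simplices, which is credited there to ChatGPT 5.6. The original
proof builds an auxiliary flat for each group, uses Lagrange interpolation on $r$
of the vertices to find a point of each simplex in that flat, shows that these
points lie on one side of a hyperplane of the flat, and then perturbs. We
interpolate on all $2r-1$ vertices. This gives the blocker and its barycentric
coordinates at once. We also find a face of the triangulation in every group, so
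the facet count for cyclic polytopes and the double counting of faces are no
longer needed.

The paper \cite{Soberon} also contains a separate planar result.

\begin{theorem}[Sober\'on]\label{thm:plane}
The bound $b_2(n)\ge\frac{41}{13}n-O(n/\log n)$ holds.
\end{theorem}

For this statement we only shorten the deduction. As in \cite{Soberon}, it rests
on a computer-assisted theorem of Scheucher \cite{Scheucher}, which we have not
been able to avoid. Theorems \ref{thm:even} and \ref{thm:odd} do not depend on it.

The three theorems are proved in Sections \ref{sec:even}, \ref{sec:odd}, and
\ref{sec:plane}. Throughout, $[n]=\{1,\dots,n\}$ and logarithms are natural. We
use freely that the polynomials of degree at most $d$ are exactly the functions
$F(\gamma_d(t))$ with $F$ affine.

\section{Even-dimensional moment curves}\label{sec:even}

Write $P=\{\gamma_{2r}(t_1),\dots,\gamma_{2r}(t_n)\}$ with $t_1<\dots<t_n$, and
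identify each subset of $[n]$ with the simplex it spans. A $2r$-element subset of
$[n]$ is \emph{selected} if it consists of its two smallest elements $i<j$
followed by $r-1$ pairs of the form $\{k,k+1\}$. Its \emph{weight} is $1/(j-i)$.

\begin{lemma}\label{lem:sign}
Let $A\ne B$ be selected sets whose two smallest elements are $i<j$ and $i'<j'$,
respectively, and suppose that $j\le j'$. If the relative interiors of the two
simplices meet, then $i<i'<j$.
\end{lemma}

\begin{proof}
Let $f(t)=\prod_{a\in A}(t-t_a)$. Each factor $(t-t_k)(t-t_{k+1})$ is nonnegative
at $t_1,\dots,t_n$, so $f(t_b)<0$ is possible only for $i<b<j$.

Write a common point as a convex combination
$\sum_{b\in B}\beta_b\gamma_{2r}(t_b)$ with all $\beta_b>0$. The affine function
corresponding to $f$ vanishes on the simplex $A$, so
\[
 \sum_{b\in B}\beta_bf(t_b)=0.
\]
An element of $B\setminus A$ gives a nonzero term, so some term is negative. Thus
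$B$ has an element strictly between $i$ and $j$. Since $j\le j'$, that element
can only be $i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Suppose that a point lies in the relative interiors of $m$ selected simplices.
Let $i_p<j_p$ be the two smallest elements of the $p$-th one, numbered so that
$j_1\le\dots\le j_m$. No two $j_p$ are equal, since otherwise
Lemma \ref{lem:sign} would apply in both orders. The lemma now gives
\[
 i_1<\dots<i_m<j_1<\dots<j_m.
\]
Hence $j_p-i_p\ge m$ for every $p$, and the $m$ weights add up to at most $1$.
It follows that $b_{2r}(P)$ is at least the total weight of all selected sets.

A selected set with $j-i=\ell$ is given by $r$ disjoint intervals of $[n]$, the
first with $\ell+1$ elements and the others with two. Shrinking each interval to
one element shows that there are $\binom{n-\ell-r+1}{r}$ such sets. This proves
the first inequality. For $1\le\ell\le n-2r+1$ this binomial coefficient is
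$n^r/r!-O_r(\ell n^{r-1})$, and the harmonic sum gives the second.
\end{proof}

\section{Odd-dimensional moment curves}\label{sec:odd}

Let $d=2r-1$ and $\gamma=\gamma_d$. The \emph{label} of a set
$A=\{x_1<\dots<x_d\}\subset[n]$ is the pair $(U,s)$, where
\[
 U=\{x_2,x_4,\dots,x_{d-1}\},\qquad s=x_1+\dots+x_d.
\]
We show that one blocker per label is enough, and that every label occurs on a
face of one fixed triangulation.

\begin{lemma}\label{lem:blocker}
If $A$ has label $(U,s)$, then the relative interior of $\conv\gamma(A)$ contains
the point
\[
 q(U,s)=\frac{1}{r-1}\sum_{u\in U}\gamma(u)+\frac1r\,(0,\dots,0,1,s).
\]
\end{lemma}

\begin{proof}
Put $c_k=\prod_{l\ne k}(x_k-x_l)^{-1}$. By Lagrange interpolation, if $g$ is a
polynomial of degree at most $d-1$, then $\sum_kc_kg(x_k)$ is its coefficient of
$t^{d-1}$. Apply this to $1,t,\dots,t^{d-1}$ and to
$t^d-\prod_k(t-x_k)=st^{d-1}+\cdots$, which agrees with $t^d$ on $A$. We get
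\begin{equation}\label{eq:difference}
 \sum_{k=1}^dc_k=0,\qquad\sum_{k=1}^dc_k\gamma(x_k)=(0,\dots,0,1,s).
\end{equation}
So $q(U,s)$ is the affine combination of the points $\gamma(x_k)$ with
coefficients $c_k/r$ for odd $k$ and $1/(r-1)+c_k/r$ for even $k$. All of these
are positive, because $c_k$ has sign $(-1)^{d-k}$ and $|c_k|\le1$.
\end{proof}

For the triangulation we use the usual lifting construction: if the points of
$P$ are given arbitrary heights, then the lower faces of the convex hull of the
lifted points project to a polyhedral subdivision of $\conv(P)$
\cite[Chapter 2]{DRS}. Give $\gamma(t)$ the height $t^{2r}$, and call the
subdivision $T$. By the definition of a lower face, a set $A\subset[n]$ spans a
face of $T$ whenever some monic polynomial of degree $2r$ is zero on $A$ and
positive on $[n]\setminus A$, and every face arises in this way. Such a
polynomial has at most $d+1$ roots, so $T$ is a triangulation. The polynomials
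$(t-a)^{2r}$ show that its vertex set is all of $P$.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The possible sets $U=\{u_1<\dots<u_{r-1}\}$ are the $(r-1)$-subsets of
$\{2,\dots,n-1\}$ without two consecutive elements. There are $\binom{n-r}{r-1}$
of them. Fix one. It cuts $[n]\setminus U$ into nonempty intervals
$I_1,\dots,I_r$, listed from left to right. The sets $A$ with this $U$ are
obtained by adding one element $a_k$ from each $I_k$.

Start with each $a_k$ at the left end of its interval. Move $a_1$ to the right
end of $I_1$ in unit steps, then do the same with $a_2$, and so on. This walk has
$\sum_k(|I_k|-1)=n-2r+1$ steps, and it raises $s$ by one at each step, from its
least to its greatest possible value. It therefore visits every label with first
entry $U$ exactly once, and the total number of labels is
\[
 N=(n-2r+2)\binom{n-r}{r-1}.
\]

While $a_m$ is moving, we have $a_k=u_k-1$ for $k<m$ and $a_k=u_{k-1}+1$ for
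$k>m$. So each set $A$ on the walk consists of one element $a_m$ and $r-1$ pairs
$\{v_k,v_k+1\}$. The polynomial
\[
 (t-a_m)^2\prod_{k=1}^{r-1}(t-v_k)(t-v_k-1)
\]
shows that $A$ spans a face of $T$. Thus $T$ has at least $N$ faces of dimension
$d-1$.

By Lemma \ref{lem:blocker}, the points $q(U,s)$ pierce all the $(d-1)$-simplices,
and by general position none of them belongs to $P$. Together with
\eqref{eq:tau}, this gives
\[
 N\le\tau_d(P)\le b_d(P)\le N.\qedhere
\]
\end{proof}

\section{The linear lower bound in the plane}\label{sec:plane}

A \emph{$5$-hole} of $P$ is a convex pentagon with vertices in $P$ and no point
of $P$ in its interior. Scheucher proved with a SAT solver that any $15$ points
in the plane, no three on a line, have two $5$-holes with disjoint interiors
\cite{Scheucher}. The argument below is that of \cite{DPT,Soberon}, with one
radial sort in place of the recursive decomposition of \cite{Soberon}.

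\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $Q$ be a blocking set for $P$. We may assume that $|Q|\le4n$. Number the $h$
vertices of $\conv(P)$ along its boundary. Crossing chords have interlacing
endpoints, so Lemma \ref{lem:sign} with $r=1$ holds for these vertices. The proof
of Theorem \ref{thm:even} then gives
$|Q|\ge\sum_{\ell<h}(h-\ell)/\ell\ge h(\log h-1)$. Hence $h=O(n/\log n)$.

Sort the other points as $p_1,\dots,p_{n-1}$ by angle around a vertex $o$ of
$\conv(P)$, and let $m=\lfloor(n-2)/13\rfloor$. The $15$-point sets
$\{o,p_{13k+1},\dots,p_{13k+14}\}$, for $0\le k<m$, are cut out of $P$ by convex
wedges with disjoint interiors. By Scheucher's theorem, $P$ has $2m$ five-holes
with disjoint interiors.

Extend their sides to a triangulation of $P$. It has $3n-h-3$ edges, and $4m$ of
them are diagonals of the holes. The remaining edges need distinct blockers, none
in the interior of a hole. Each hole has at least three blockers in its interior,
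since no three of its five diagonals share an interior point. Therefore
\[
 |Q|\ge(3n-h-3-4m)+6m=\frac{41}{13}n-O\left(\frac{n}{\log n}\right).\qedhere
\]
\end{proof}

\section{Remarks}

The identity \eqref{eq:difference} is the classical formula for the divided
difference of $\gamma$ at the nodes $x_1,\dots,x_d$. It holds in every dimension,
and it shows where parity enters. The set $U$ must contain the vertices with
$c_k<0$. There are $r-1$ of these when $d=2r-1$, and $r$ when $d=2r$. In the even
case the same construction therefore blocks equally spaced points with
$O_r(n^{r+1})$ blockers. This exceeds the lower bound of Theorem \ref{thm:even}
by a factor of order $n/\log n$.

\subsection*{Use of AI disclosure}
This note was written by an AI system.

\end{document}
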